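\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\setlist[enumerate,1]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\Dm}{\Diamond}
\newcommand{\lits}{\mathrm{lits}}
\newcommand{\vars}{\mathrm{vars}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\title{Interpolation versus positivity in modal logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A modal logic has the Lyndon positivity property (LPP) if each of its monotone formulas has a
positive equivalent. Dvorkin derived LPP from the Lyndon interpolation property (LIP) for normal
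logics. He asked whether normality can be dropped, and whether, conversely, LPP and the Craig
interpolation property (CIP) imply LIP. We answer both questions. First, we prove that LIP implies
LPP in every monotone modal logic. In fact, LIP is equivalent to CIP together with a separation
form of LPP, and uniform Lyndon interpolation is equivalent to uniform interpolation together with
LPP itself. Then we construct continuum many normal unimodal logics which have CIP and LPP but not
LIP. Finally, we show that LPP fails in every extension of $\mathrm{K4.3}$ of unbounded height,
which settles the open cases of $\mathrm{GL.3}$ and $\mathrm{Grz.3}$.
\end{abstract}

\section{Introduction}
A formula in which a symbol is never negated stays true when the interpretation of this symbol is
enlarged. Lyndon~\cite{LynHom} deduced from his interpolation theorem~\cite{LynInt} that, up to
equivalence, no other first-order formulas behave in this way. His result fails on finite
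structures~\cite{AG}, and even on finite words~\cite{Kup}. It has analogues for the modal logic
$\mathrm K$~\cite{dR}, for the $\mu$-calculus~\cite{DH}, and for coalgebraic logics with a
disjunctive basis~\cite{EV}.

Dvorkin~\cite{Dv} called this the \emph{Lyndon positivity property} (LPP) and studied it across
monotone modal logics. His central result~\cite[Theorem 4.4]{Dv} is that a \emph{normal} logic with
the Lyndon interpolation property (LIP) has LPP. The proof expresses the inclusion of $q$ in $p$ by
the premise $\Box^{\le d}(q\to p)$, and normality is needed to use this premise. For non-normal
logics he obtained LPP from canonicity and preservation under bisimulation products, conditions
which also yield LIP~\cite[Theorems 5.5 and 5.7]{Dv}. The first two questions
in~\cite[Section 6]{Dv} are whether LIP alone suffices for all monotone logics, and whether LIP can
be recovered from LPP and the Craig interpolation property (CIP).

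We prove the following.
\begin{itemize}
\item Normality can be dropped: every monotone logic with LIP has LPP (Theorem~\ref{t:main}). We
  obtain more, namely a \emph{positive separation property} (PSP), and this conclusion is exact
  (Theorem~\ref{t:char}):
  \[ \mathrm{LIP}\iff \mathrm{CIP}+\mathrm{PSP}. \]
\item The converse holds for the uniform versions UIP and ULIP of the interpolation properties. In
  every monotone logic (Theorem~\ref{t:unif}),
  \[ \mathrm{ULIP}\iff\mathrm{UIP}+\mathrm{LIP}\iff\mathrm{UIP}+\mathrm{LPP}. \]
  Kurahashi~\cite{Kur20}, who introduced ULIP, showed that it implies UIP and LIP, and that it
  follows from LIP in locally tabular logics.
\item The converse fails in general: continuum many normal logics have CIP and LPP but not LIP
  (Theorem~\ref{t:counter}). Hence neither equivalence above can be improved by putting
  $\mathrm{CIP}+\mathrm{LPP}$ on its right-hand side.
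\item No extension of $\mathrm{K4.3}$ of unbounded height has LPP (Theorem~\ref{t:lin}). Dvorkin
  proved this for the logics between $\mathrm{K4.3}$ and $\mathrm{S4.3}$ and asked about
  $\mathrm{GL.3}$ and $\mathrm{Grz.3}$.
\end{itemize}
The first two results have short syntactic proofs, in which a replacement of literals takes over
the role of the premise $\Box^{\le d}(q\to p)$. Most of the work goes into the third.

\section{Preliminaries}
\subsection{Formulas and logics}
We keep the notation of~\cite{Dv}. Formulas are in negation normal form: they are made of literals
$p,\neg p$ and constants $\bot,\top$ by $\wedge,\vee,\Dm,\Box$, and the other connectives are
abbreviations. The sets of variables and of literals of $\varphi$ are $\vars(\varphi)$ and
$\lits(\varphi)$, so that $\lits(\neg p)=\{\neg p\}$. Its modal depth is $d(\varphi)$. A formula
without variables is \emph{closed}. For a tuple of variables $\vec p$, the set of all $p_i$ and
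$\neg p_i$ is $\vec p^{\,\pm}$. Connectives act on tuples coordinatewise. We put
$\Dm^{\le n}\varphi:=\bigvee_{k\le n}\Dm^k\varphi$ and define $\Box^{\le n}$ dually.

A \emph{logic} is a set of formulas that includes the tautologies and is closed under modus ponens,
substitution, and the rule $\varphi\leftrightarrow\psi\,/\,\Dm\varphi\leftrightarrow\Dm\psi$. It is
\emph{monotone} if it contains $\Dm p\to\Dm(p\vee q)$, and \emph{normal} if it includes $\mathrm K$.
When a logic $\Lambda$ is fixed, $\varphi\preceq\psi$ means that $\varphi\to\psi\in\Lambda$, and
$\varphi\sim\psi$ means that $\varphi\leftrightarrow\psi\in\Lambda$. To \emph{flip} a variable $p$
is to substitute $\neg p$ for it. This is an involution which preserves $\preceq$ and interchanges
the literals $p$ and $\neg p$.

A formula is \emph{$\vec p$-positive} if it contains no literal $\neg p_i$. By induction on a
$\vec p$-positive $\alpha(\vec p,\bar r)$, in a monotone logic we have
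\begin{equation}\label{e:mon}
  \eta_i\preceq\xi_i\text{ for all }i\quad\Longrightarrow\quad
  \alpha(\vec\eta,\bar\zeta)\preceq\alpha(\vec\xi,\bar\zeta).
\end{equation}
A formula $\varphi(\vec p,\bar r)$ is \emph{$\vec p$-monotone} if
$\varphi(\vec p,\bar r)\preceq\varphi(\vec p\vee\vec q,\bar r)$ for fresh $\vec q$. A monotone
logic has \emph{LPP} if each such formula is equivalent to a $\vec p$-positive formula
$\alpha(\vec p,\bar r)$.

\subsection{Interpolation properties}
A logic has \emph{LIP} if, whenever $\varphi\preceq\psi$, there is $\iota$ with
$\varphi\preceq\iota\preceq\psi$ and $\lits(\iota)\subseteq\lits(\varphi)\cap\lits(\psi)$. It has
\emph{ULIP} if, for each $\varphi$ and each finite set of literals $\kappa$, there is $\theta$ such
that
\begin{itemize}
\item $\lits(\theta)\subseteq\lits(\varphi)\setminus\kappa$ and $\varphi\preceq\theta$;
\item $\theta\preceq\psi$ whenever $\varphi\preceq\psi$ and $\lits(\psi)\cap\kappa=\emptyset$.
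\end{itemize}
We say that $\theta$ \emph{forgets} $\kappa$ in $\varphi$. Replacing literals by variables in these
definitions gives \emph{CIP} and \emph{UIP} respectively. ULIP implies UIP (forget both literals of
each variable) and LIP (forget $\lits(\varphi)\setminus\lits(\psi)$).

The logic $\mathrm K$ has LIP~\cite{Fit}. So does $\mathrm K+\gamma$ for closed $\gamma$, by the
argument used for CIP in~\cite{Rau}: if this logic contains $\varphi\to\psi$, then $\mathrm K$
contains $\Box^{\le n}\gamma\wedge\varphi\to\psi$ for some $n$, and we can interpolate in
$\mathrm K$.

\subsection{Kripke semantics}
For frames, canonical models, and generated submodels we refer to~\cite{CZ}. A \emph{morphism} of
Kripke frames is a map $f$ that sends the set of successors of each world $w$ onto the set of
successors of $f(w)$. In this case a formula is true at $f(w)$ under a valuation $\vartheta$ iff it
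is true at $w$ under $f^{-1}\vartheta$.

\section{Interpolation vs positivity in monotone logics}
In this section $\Lambda$ is an arbitrary monotone logic. Variables that are not affected by a
substitution are often left out of the notation.

\subsection{The positivity theorem}
Given $\vec p$, we write $\varphi\ll\psi$ if $\varphi(\vec p)\preceq\psi(\vec p\vee\vec q)$ for
fresh $\vec q$. Thus $\varphi$ is $\vec p$-monotone iff $\varphi\ll\varphi$. By substitution,
$\varphi\ll\psi$ implies $\varphi\preceq\psi$, and $\varphi'\preceq\varphi\ll\psi\preceq\psi'$
implies $\varphi'\ll\psi'$.

\begin{definition}
$\Lambda$ has the \emph{positive separation property (PSP)} if, for all $\vec p$ and all
$\varphi(\vec p,\bar r)\ll\psi(\vec p,\bar r)$, there is a $\vec p$-positive formula
$\alpha(\vec p,\bar r)$ with $\varphi\preceq\alpha\preceq\psi$.
\end{definition}
LPP is the case $\varphi=\psi$ of PSP.

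\begin{lemma}\label{l:ll}
For fresh $\vec u$ and $\vec v$, the following are equivalent:
\begin{enumerate}
\item $\varphi(\vec p)\preceq\psi(\vec p\vee\vec v)$, that is, $\varphi\ll\psi$;
\item $\varphi(\vec p\wedge\vec u)\preceq\psi(\vec p)$;
\item $\varphi(\vec p\wedge\vec u)\preceq\psi(\vec p\vee\vec v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
To get (iii) from (i), substitute $\vec p\wedge\vec u$ for $\vec p$ and $\vec p\vee\vec v$ for
$\vec v$. To get it from (ii), substitute $\vec p\vee\vec v$ for $\vec p$ and $\vec p\wedge\vec u$
for $\vec u$. For the converse implications, substitute $\top$ for all $u_i$ or $\bot$ for all
$v_i$.
\end{proof}

For a formula $\varphi(\vec p,\bar r)$ and fresh $\vec q$, let $\varphi^\circ(\vec p,\vec q,\bar r)$
be the result of the simultaneous replacement of \emph{literals}
\[ p_i\mapsto p_i\wedge q_i,\qquad \neg p_i\mapsto\neg q_i. \]
This is not a substitution, as the two right-hand sides are not negations of each other.

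\begin{lemma}\label{l:circ}
The formula $\varphi^\circ$ is $\vec p$-positive, $\varphi^\circ(\vec p,\vec p,\bar r)\sim\varphi$,
and $\varphi^\circ\preceq\varphi(\vec p\wedge\vec q,\bar r)$.
\end{lemma}
\begin{proof}
The first two claims are immediate. Write $\varphi=\beta(\vec p,\neg\vec p,\bar r)$, where $\beta$
is positive in its first two tuples of arguments. Since $\neg q_i\preceq\neg(p_i\wedge q_i)$, we get
from~\eqref{e:mon} that
\[
  \varphi^\circ=\beta(\vec p\wedge\vec q,\neg\vec q,\bar r)\preceq
  \beta(\vec p\wedge\vec q,\neg(\vec p\wedge\vec q),\bar r)=\varphi(\vec p\wedge\vec q,\bar r).
  \qedhere
\]
\end{proof}

\begin{theorem}\label{t:main}
Every monotone logic with LIP has PSP, and hence LPP.
\end{theorem}
\begin{proof}
Let $\varphi(\vec p,\bar r)\ll\psi(\vec p,\bar r)$. By Lemmas~\ref{l:circ} and~\ref{l:ll},
$\varphi^\circ\preceq\varphi(\vec p\wedge\vec q,\bar r)\preceq\psi$. Take a Lyndon interpolant
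$\alpha$ for $\varphi^\circ$ and $\psi$. It is $\vec p$-positive because $\varphi^\circ$ is, and its
variables are among $\vec p,\bar r$ because those of $\psi$ are. Substituting $\vec p$ for $\vec q$
in $\varphi^\circ\preceq\alpha$ gives $\varphi\preceq\alpha\preceq\psi$.
\end{proof}

\subsection{From Craig to Lyndon interpolation}
\begin{lemma}\label{l:dense}
Suppose that $\Lambda$ has CIP, $\varphi\ll\psi$, and the common variables of $\varphi$ and $\psi$
are among $\vec p,\bar r$. Then $\varphi\ll\theta\ll\psi$ for some $\theta(\vec p,\bar r)$.
\end{lemma}
\begin{proof}
Take a Craig interpolant for condition (iii) of Lemma~\ref{l:ll}. Then $\varphi\ll\theta$ by (ii)
and $\theta\ll\psi$ by (i).
\end{proof}

\begin{theorem}\label{t:char}
A monotone logic has LIP iff it has CIP and PSP.
\end{theorem}
\begin{proof}
One direction follows from Theorem~\ref{t:main}. Assume CIP and PSP, let $\varphi\preceq\psi$, and
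put $\tau:=\lits(\varphi)\cap\lits(\psi)$.

Suppose that a common variable has neither of its literals in $\tau$. Then it occurs only as some
literal $l$ in $\varphi$ and only as $\neg l$ in $\psi$. Substitute for it the constant that makes
$l$ true. By~\eqref{e:mon}, the resulting formulas satisfy
$\varphi\preceq\varphi'\preceq\psi'\preceq\psi$, and $\tau$ is unchanged. So we may assume that
there are no such variables. After flipping, we may also assume that
$\tau=\vec p\cup\bar r^{\pm}$, where the disjoint tuples $\vec p,\bar r$ list the common variables.

Each $\neg p_i$ is absent from $\varphi$ or from $\psi$. Put $\xi_i:=p_i\vee q_i$ if it is absent
from $\varphi$, and $\xi_i:=p_i$ otherwise. By~\eqref{e:mon} and substitution,
\[ \varphi(\vec p)\preceq\varphi(\vec\xi)\preceq\psi(\vec\xi)\preceq\psi(\vec p\vee\vec q), \]
that is, $\varphi\ll\psi$. Two applications of Lemma~\ref{l:dense} give
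$\varphi\ll\theta_0(\vec p,\bar r)\ll\theta_1(\vec p,\bar r)\ll\psi$. By PSP, some
$\vec p$-positive $\alpha(\vec p,\bar r)$ lies between $\theta_0$ and $\theta_1$. It is a Lyndon
interpolant for $\varphi$ and $\psi$.
\end{proof}

The next proposition shows that LPP can replace PSP here unless the logic has densely ordered chains
of formulas. It parallels the fact that closed orders on scattered compact Hausdorff spaces satisfy
the Priestley separation axiom~\cite{BMM}.

\begin{proposition}\label{p:chain}
Suppose that $\Lambda$ has CIP and LPP but not LIP. Then there are formulas
$\theta_t(\vec p,\bar r)$, indexed by the dyadic rationals $t\in[0,1]$, such that
$\theta_t\preceq\theta_{t'}$ iff $t\le t'$.
\end{proposition}
\begin{proof}
By Theorem~\ref{t:char}, some pair $\theta_0\ll\theta_1$ refutes PSP. Repeated use of
Lemma~\ref{l:dense} gives formulas with $\theta_t\ll\theta_{t'}$ for all dyadic $t<t'$. If also
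$\theta_{t'}\preceq\theta_t$, then $\theta_t\ll\theta_t$. By LPP, $\theta_t$ then has a
$\vec p$-positive equivalent, contrary to the choice of $\theta_0$ and $\theta_1$.
\end{proof}

Recall that a logic is \emph{locally tabular} if it has finitely many non-equivalent formulas in
each finite set of variables.

\begin{corollary}
A locally tabular monotone logic has LIP iff it has CIP and LPP.
\end{corollary}
For example, there are 18 consistent extensions of $\mathrm{S4}$ of finite height with CIP. They are
locally tabular, and exactly 11 of them have LIP~\cite{Kur24}. Hence the other seven lack LPP.

\subsection{Uniform interpolation}
\begin{lemma}\label{l:forget}
Suppose that $\Lambda$ has UIP and LPP. Then, for each formula $\eta$ and variable $q$, there is
$\theta$ which forgets the variable $q$ in $\eta$ and satisfies
$\lits(\theta)\subseteq\lits(\eta)\setminus\{q,\neg q\}$.
\end{lemma}
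\begin{proof}
After flipping, $\lits(\eta)\setminus\{q,\neg q\}=\vec p\cup\bar r^\pm$ with disjoint
$\vec p,\bar r$. Let $\theta_0(\vec p,\bar r)$ forget $q$ in $\eta$. For fresh $\vec v$,
by~\eqref{e:mon} and substitution,
$\eta\preceq\eta(\vec p\vee\vec v)\preceq\theta_0(\vec p\vee\vec v)$. The last formula does not
contain $q$, so $\theta_0\preceq\theta_0(\vec p\vee\vec v)$. By LPP, $\theta_0$ is equivalent to a
$\vec p$-positive formula $\theta(\vec p,\bar r)$.
\end{proof}

\begin{theorem}\label{t:unif}
For a monotone logic, the following are equivalent:
\begin{enumerate}
\item it has ULIP;
\item it has UIP and LIP;
\item it has UIP and LPP.
\end{enumerate}
\end{theorem}
\begin{proof}
We have already noted (i) $\Rightarrow$ (ii), and (ii) $\Rightarrow$ (iii) follows from
Theorem~\ref{t:main}.

(iii) $\Rightarrow$ (i). Literals can be forgotten one after another. So, up to flipping, it is
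enough to forget a single literal $\neg p$ in a formula $\varphi$. Form $\varphi^\circ$ for the
one-element tuples $(p)$ and $(q)$, and let $\theta$ forget $q$ in $\varphi^\circ$ as in
Lemma~\ref{l:forget}. Then $\lits(\theta)\subseteq\lits(\varphi)\setminus\{\neg p\}$. Substituting
$p$ for $q$ in $\varphi^\circ\preceq\theta$ gives $\varphi\preceq\theta$.

Now let $\varphi\preceq\psi$, where $\psi$ is $p$-positive. As $q$ occurs in neither $\varphi$ nor
$\theta$, we may rename it in $\psi$ and assume that $q\notin\vars(\psi)$. By Lemma~\ref{l:circ},
substitution, and~\eqref{e:mon},
\[ \varphi^\circ\preceq\varphi(p\wedge q)\preceq\psi(p\wedge q)\preceq\psi. \]
Therefore $\theta\preceq\psi$.
\end{proof}

\section{Normal logics with CIP and LPP but without LIP}
We will build finite frames containing sets $X_t$, $t\in[0,1]$. For $t<t'$, the inclusion
$X_t\subseteq X_{t'}$ holds whenever both sets are present in one frame, but this happens only if
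$t'-t<\eps$. So a formula can distinguish $X_0$ from $X_1$, whereas a monotone formula true of $X_0$
remains true, step by step, of $X_1$. We then enlarge the frames repeatedly to create the missing
Craig interpolants and positive equivalents. An interpolant costs a halving of $\eps$, and a
positive equivalent costs nothing. The underlying picture is that of Stralka's ordered Stone
space~\cite{Str}, in which the connectedness of $[0,1]$ prevents separation by clopen upsets.

\subsection{Systems of finite sets}
Order $\omega\times[0,1]$ by putting $(i,t)\le(i',t')$ iff $i=i'$ and $t\le t'$. The sets
$\{i\}\times[0,1]$ are \emph{rows}. A \emph{window} is a finite, possibly empty, set
$J\subseteq\omega\times[0,1]$. It is an \emph{$\eps$-window} if $|t-t'|<\eps$ whenever
$(i,t),(i,t')\in J$. A \emph{row permutation} is a map $(i,t)\mapsto(\pi(i),t)$, where $\pi$ is a
permutation of $\omega$. An \emph{embedding} $e:J\to L$ is a map between windows that is a
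restriction of a row permutation.

\begin{definition}
Let $0<\eps\le1$. Suppose that we are given a finite set $S_J$ for each $\eps$-window $J$, and a
surjection $e^*:S_L\to S_J$ for each embedding $e:J\to L$ of $\eps$-windows, with
$\mathrm{id}^*=\mathrm{id}$ and $(fe)^*=e^*f^*$. The \emph{lift} of $X\subseteq S_J$ along $e$ is
$e_*X:=(e^*)^{-1}X$. For $J\subseteq L$, a subset of $S_L$ is \emph{$J$-saturated} if it is a lift
along the inclusion $J\to L$. We call $S$ an \emph{$\eps$-system} if, for all $J,J'\subseteq L$,
\begin{itemize}
\item[$(\cap)$] each subset of $S_L$ that is both $J$- and $J'$-saturated is
  $(J\cap J')$-saturated.
\end{itemize}
\end{definition}
A fixed finite set with identity maps is a system, which we call \emph{constant}. A finite disjoint
union of $\eps$-systems is an $\eps$-system, and a system can be restricted to any smaller $\eps$.
Each $e_*$ is an injective homomorphism of boolean algebras.

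By $(\cap)$, for every tuple $\vec X$ of subsets of $S_L$ there is a least $J\subseteq L$ such that
all $X_i$ are $J$-saturated. We denote it by $\supp\vec X$. For each embedding $f:L\to L'$,
\begin{equation}\label{e:supp}
  \supp f_*\vec X=f(\supp\vec X).
\end{equation}
Indeed, $f$ is a bijective embedding followed by an inclusion. Bijective embeddings are invertible,
so for them the equality follows from functoriality. If $f$ is an inclusion, then $f_*\vec X$ is
$L$-saturated, and for $J\subseteq L$ it is $J$-saturated iff $\vec X$ is, because $f_*$ is
injective.

\begin{definition}
A $k$-ary \emph{predicate} on $S$, where $k\ge0$, is a family of sets
$P_J\subseteq\mathcal P(S_J)^k$ such that $P_J(\vec X)\Leftrightarrow P_L(e_*\vec X)$ for all
embeddings $e:J\to L$. It is \emph{monotone} in some of its arguments if it stays true when these
arguments are enlarged.
\end{definition}

\begin{lemma}\label{l:interp}
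Let $P$ and $Q$ be predicates on an $\eps$-system such that $P_L(\vec X,\vec Y)$ implies
$Q_L(\vec X,\vec Z)$ for all $L,\vec X,\vec Y,\vec Z$. Then the restriction of the system to
$\eps/2$ carries a predicate $N$ such that
\[ P_L(\vec X,\vec Y)\Rightarrow N_L(\vec X)\Rightarrow Q_L(\vec X,\vec Z) \]
for all $\eps/2$-windows $L$ and all $\vec X,\vec Y,\vec Z$.
\end{lemma}
\begin{proof}
Given $\vec X$ on $S_L$, put $J:=\supp\vec X$, and let $\vec X^0$ be the tuple on $S_J$ whose lift
is $\vec X$. Let $N_L(\vec X)$ hold iff
\[
  P_G(e_*\vec X^0,\vec Y)\quad\text{for some $\eps/2$-window $G$, embedding $e:J\to G$, and
  $\vec Y$.}
\]
By~\eqref{e:supp}, lifting $\vec X$ only transports $J$ and $\vec X^0$ along a bijective embedding.
This does not affect the displayed condition, so $N$ is a predicate. Taking $G=L$ proves the first
implication.

For the second, let $G,e,\vec Y$ witness $N_L(\vec X)$. Apply to $G$ a row permutation that inverts
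$e$ on $e(J)$ and sends all the other rows meeting $G$ to rows disjoint from $L$. We may thus assume
that $e$ is an inclusion and that each row meeting both $G$ and $L$ meets $J$. Since
$J\subseteq G\cap L$, the triangle inequality shows that $G\cup L$ is an $\eps$-window. Given
$\vec Z$ on $S_L$, lift $\vec X^0$, $\vec Y$, and $\vec Z$ to $G\cup L$. There $P$ holds of the
first two lifts, so $Q$ holds of the first and the third. Hence $Q_L(\vec X,\vec Z)$.
\end{proof}

\begin{lemma}\label{l:power}
Let $M$ be a predicate on an $\eps$-system $S$ that is monotone in all arguments. Then the sets
$M_J$, with the coordinatewise image maps $\vec X\mapsto e^*[\vec X]$, form an $\eps$-system.
\end{lemma}
\begin{proof}
Let $e:J\to L$ and $\vec X\in M_L$. Since $\vec X\subseteq e_*e^*[\vec X]$, monotonicity gives
$e_*e^*[\vec X]\in M_L$, whence $e^*[\vec X]\in M_J$. Each $\vec Y\in M_J$ is the image of
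$e_*\vec Y\in M_L$. Functoriality is inherited from $S$.

To check $(\cap)$, write $c_J\vec X$ for the least $J$-saturated tuple containing $\vec X$. If
$\vec X\in M_L$, then $c_J\vec X\in M_L$, and these two tuples have the same image in $M_J$. Let
$\mathcal X\subseteq M_L$ be $J$- and $J'$-saturated, and put $H:=J\cap J'$. Neither $c_J$ nor
$c_{J'}$ affects membership in $\mathcal X$. Applying them alternately to $\vec X\in M_L$ gives an
increasing sequence, which stabilizes because $S_L$ is finite. Its limit is $H$-saturated by
$(\cap)$ for $S$. The sequence stays inside $c_H\vec X$, which is $J$- and $J'$-saturated. So the
limit is $c_H\vec X$, and $\vec X\in\mathcal X$ iff $c_H\vec X\in\mathcal X$. As $c_H\vec X$ depends
only on the image of $\vec X$ in $M_H$, the set $\mathcal X$ is $H$-saturated.
\end{proof}

Our starting point is the following system. Let $U_J$ be the set of all upward closed subsets of the
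poset $J$, and let $e^*(u):=e^{-1}(u)$. For $a\in J$, put $[a]_J:=\{u\in U_J\mid a\in u\}$. Then
\begin{equation}\label{e:gen}
  e_*[a]_J=[e(a)]_L,\qquad [a]_J\subseteq[b]_J\iff a\le b.
\end{equation}

\begin{lemma}\label{l:base}
$U$ is a $1$-system. For each $t\in[0,1]$, the condition ``$X=[a]_J$ for some $a\in J$ with second
coordinate $t$'' defines a predicate on $U$.
\end{lemma}
\begin{proof}
Each $u\in U_J$ is the image under $e^*$ of the upward closure of $e(u)$, so $e^*$ is onto. Let
$X\subseteq U_L$ be $J$- and $J'$-saturated, and let $u,u'\in U_L$ agree on $J\cap J'$. We can pass
inside $U_L$ from either of $u,u'$ to $u\cup u'$ by repeatedly adding a maximal missing element.
Each added element lies outside $J$ or outside $J'$, so no step affects membership in $X$. This
proves $(\cap)$.

For the second claim, by~\eqref{e:gen} and the injectivity of $e_*$, it suffices to see that
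$[b]_L$ is not a lift along $e$ when $b\notin e(J)$. Indeed, the sets $\{a\in L\mid a\ge b\}$ and
$\{a\in L\mid a>b\}$ then have the same image under $e^*$, and only the first is in $[b]_L$.
\end{proof}

\subsection{Expressing predicates by formulas}
\begin{definition}
A \emph{stage} with parameters $\eps,h,n$ is an $\eps$-system $W$ together with Kripke frames
$\F_J=(W_J,R_J)$ such that all maps $e^*$ are morphisms and the following conditions hold for
all~$J$.
\begin{enumerate}[label=(S\arabic*)]
\item $W$ is the disjoint union of a system $V$ and the constant system
  $C=\{w_0,\dots,w_h,m_0,\dots,m_n\}$. The worlds $m_k$ are called \emph{markers}.
\item $m_0$ has no successors, and $m_k$ is the only successor of $m_{k+1}$. Every world that is not
  a marker sees exactly two markers, namely $m_0$ and some $m_k$ with $k\ge1$. We call $k$ its
  \emph{label}.
\item $w_0$ has no predecessors, and $w_i$ is the only predecessor of $w_{i+1}$.
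\item $w_0$ has label $1$, $w_h$ has label $n$, and no $w_i$ shares its label with another world.
\end{enumerate}
\end{definition}
The maps $e^*$ fix the markers and therefore preserve labels. As the empty window embeds in every
window, the label of $w_i$ does not depend on $J$. Consider the closed formulas
\[
  \mu_0:=\Box\bot,\qquad \mu_{k+1}:=\Dm\top\wedge\Box\mu_k,\qquad
  \lambda_k:=\Dm\mu_0\wedge\Dm\mu_k\quad(k\ge1).
\]
The formula $\mu_k$ says that all maximal paths from the current world have length $k$. A labelled
world starts maximal paths of two different lengths, so $\mu_k$ is true only at $m_k$. Hence
$\lambda_k$ is true exactly at the worlds with label $k$. In particular, each $c\in C$ is defined by
one of these formulas, which we denote by $\nu_c$. Each $c\in C$ is reachable from $w_0$ in at most
$h+n+1$ steps.

Since the maps $e^*$ are morphisms fixing $w_0$, every formula $\varphi(\vec p)$ defines a predicate
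on $W$: it is true of $\vec X$ if $\varphi$ is true at $w_0$ when $\vec p$ is interpreted as
$\vec X$. We say that $\varphi$ \emph{holds} in the stage if this predicate is always true.

\begin{definition}
A stage $\St'$ \emph{extends} a stage $\St$ if $\eps'\le\eps$, $h'\ge h$, $n'\ge n$, the system $V'$
is the disjoint union of the restriction of $V$ and another system, and, for each $\eps'$-window
$J$, $R_J$ is the restriction of $R'_J$ to $W_J$ and no world of $W_J\setminus\{w_h\}$ has a
successor outside $W_J$.
\end{definition}
Extension is transitive, and restriction to a smaller $\eps$ is a special case of it. By (S3), $w_h$
is at distance $h$ from $w_0$. So $\F_J$ and $\F'_J$ have the same paths of length at most $h$ from
$w_0$, and we obtain:
\begin{itemize}
\item[(loc)] If $d(\varphi)\le h$, then $\varphi$ is true at $w_0$ in $(\F'_J,\vartheta)$ iff it is
  true at $w_0$ in $\F_J$ under the restriction of $\vartheta$. In particular, if such a formula
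  holds in $\St$, then it holds in all extensions of $\St$.
\end{itemize}

The next lemma uses the well-known simulation of a monotone operator by a diamond followed by a
box~\cite{GH,KW}. Parameters are handled by the idea of~\cite[Proposition 4.2]{Dv}.

\begin{lemma}\label{l:real}
Let $P(\vec X,\vec Z)$ be a predicate on a stage $\St$ that is monotone in $\vec X$; either tuple
may be empty. Then there are an extension $\St'$ with $h'>h$ and a $\vec p$-positive formula
$\alpha(\vec p,\bar r)$ of depth at most $h'$ such that, for all $J$ and $\vartheta$,
\[
  (\F'_J,\vartheta),w_0\vDash\alpha\iff
  P_J\bigl(\vartheta(\vec p)\cap W_J,\ \vartheta(\bar r)\cap W_J\bigr).
\]
The formula $\alpha$ depends only on $\St$, $\vec p$, and $\bar r$.
\end{lemma}
\begin{proof}
Suppose first that $\vec Z$ is empty, and let $\vec X=(X_j)_{j<k}$. Choose distinct numbers greater
than $n$: a number $a_j$ for each $j<k$, and a number $b(\vec D)$ for each
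$\vec D\in\mathcal P(C)^k$. With $g:=h+n+1$, put
\begin{align*}
  \gamma&:=\bigwedge_{j<k}\Dm\bigl(\lambda_{a_j}\wedge\Box(\mu_0\vee\mu_{a_j}\vee p_j)\bigr),\\
  \alpha&:=\bigvee_{\vec D\in\mathcal P(C)^k}\Bigl(
    \Dm^{\le g}(\lambda_{b(\vec D)}\wedge\gamma)\wedge
    \bigwedge_{j<k}\,\bigwedge_{c\in D_j}\Dm^{\le g}(\nu_c\wedge p_j)\Bigr).
\end{align*}
Let $\eps':=\eps$ and $h':=d(\alpha)>h$. We obtain $\F'_J$ by adding to $\F_J$:
\begin{itemize}
\item a world $\vec X$ with label $b(\vec X\cap C)$, for each $\vec X\in P_J$;
\item a world $(\vec X,j)$ with label $a_j$, for each $\vec X\in P_J$ and $j<k$;
\item edges from $w_h$ to each $\vec X$, from $\vec X$ to each $(\vec X,j)$, and from $(\vec X,j)$
  to each element of $X_j\cap V_J$;
\item worlds $w_{h+1},\dots,w_{h'}$ with increasing labels that are independent of $J$ and exceed
  $n$ and all the chosen numbers, the last label being $n'$;
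\item markers $m_{n+1},\dots,m_{n'}$ and the edges prescribed by (S2) and (S3).
\end{itemize}
The worlds of the first two kinds form $k+1$ copies of the system from Lemma~\ref{l:power}. So $W'$
is a system, and (S1)--(S4) hold. Let us check that each $e^*:W'_L\to W'_J$ is a morphism. At $w_h$
this follows from the surjectivity of $P_L\to P_J$. At $\vec X$ it follows from
$e^*[X_j]\cap C=X_j\cap C$, and at $(\vec X,j)$ from $e^*[X_j\cap V_L]=e^*[X_j]\cap V_J$. The other
old worlds have kept their successors, and the other new worlds see only constant worlds. Thus
$\St'$ is a stage extending $\St$.

The formula $\gamma$ is true at a new world $\vec X$ iff $X_j\cap V_J\subseteq\vartheta(p_j)$ for
all $j$. Hence $\alpha$ is true at $w_0$ iff there is $\vec X\in P_J$ with
$X_j\subseteq\vartheta(p_j)$ for all $j$. By monotonicity, this means that
$P_J(\vartheta(\vec p)\cap W_J)$.

In the general case, let $M_J(\vec X,\vec Z,\vec Z')$ hold iff either $Z_i\cap Z'_i\ne\emptyset$ for
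some $i$, or $Z'_i=W_J\setminus Z_i$ for all $i$ and $P_J(\vec X,\vec Z)$. This is a predicate,
because lifts are injective boolean homomorphisms. It is monotone in all arguments, because properly
enlarging one of two complementary sets makes them intersect. The first case gives a positive
formula $\alpha'(\vec p,\bar r,\bar r')$ for $M$, and we take
$\alpha:=\alpha'(\vec p,\bar r,\neg\bar r)$.
\end{proof}
We say that $\alpha$ \emph{expresses} $P$. By (loc), the equivalence in the lemma persists in all
extensions of $\St'$.

\subsection{The limit logics}
Start with the stage in which $\eps=1$, $h=1$, $n=3$, and $V=U$, all worlds of $U_J$ have label $2$,
and the only edges are those prescribed by (S2)--(S4). By Lemma~\ref{l:base} and two applications of
Lemma~\ref{l:real} (with empty $\vec X$), there are a stage $\St_0$ and formulas $\chi_0(p)$,
$\chi_1(p)$ such that, in $\St_0$ and all its extensions, for $t=0,1$,
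\begin{equation}\label{e:chi}
  (\F_J,\vartheta),w_0\vDash\chi_t\iff
  \vartheta(p)\cap U_J=[a]_J\text{ for some }a=(i,t)\in J.
\end{equation}

A \emph{task} is a pair of formulas $(\varphi,\psi)$, or a pair $(\varphi,\vec p)$ of a formula and
a tuple of variables. Fix a sequence in which every task appears infinitely often, and let
$\sigma\in\{0,1\}^\omega$. We obtain $\St_{k+1}$ from $\St_k$ in two moves. The first depends on the
$k$-th task; below, $h$ is the parameter of $\St_k$.
\begin{itemize}
\item Suppose that the task is $(\varphi,\psi)$, and $\varphi\to\psi$ has depth at most $h$ and
  holds in $\St_k$. Apply Lemma~\ref{l:interp} to the predicates defined by $\varphi$ and $\psi$,
  with $\vec X$ corresponding to their common variables $\bar r$. Use Lemma~\ref{l:real} to express
  the resulting predicate by a formula $\iota(\bar r)$. By (loc), $\varphi\to\iota$ and
  $\iota\to\psi$ hold in the new stage and all its extensions.
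\item Suppose that the task is $(\varphi,\vec p)$, and
  $\varphi(\vec p,\bar r)\to\varphi(\vec p\vee\vec q,\bar r)$ has depth at most $h$ and holds in
  $\St_k$, where $\bar r$ lists $\vars(\varphi)\setminus\vec p$. Then the predicate defined by
  $\varphi$ is monotone in the arguments corresponding to $\vec p$. Use Lemma~\ref{l:real} to
  express it by a $\vec p$-positive formula $\alpha(\vec p,\bar r)$. By (loc),
  $\varphi\leftrightarrow\alpha$ holds in the new stage and all its extensions.
\item In all other cases, leave the stage unchanged.
\end{itemize}
In the second move, use Lemma~\ref{l:real} to express the nullary predicate with truth value
$\sigma(k)$ by a closed formula $\delta_k$. This move increases $h$, so $h$ tends to infinity. We
make all choices in a fixed way, so that $\delta_k$ depends only on $\sigma(0),\dots,\sigma(k-1)$.

Let $\Gamma_\sigma$ be the set of formulas that hold in all but finitely many $\St_k$. Put
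\[
  \rho:=\lambda_1,\qquad \Delta:=\mathrm K+\neg\rho,\qquad
  \Lambda_\sigma:=\Gamma_\sigma\cap\Delta.
\]
The set $\Gamma_\sigma$ includes $\mathrm K\cup\{\rho\}$, does not contain $\bot$, and is closed
under modus ponens and substitution.

\begin{lemma}\label{l:pos}
$\Lambda_\sigma$ is a normal logic with CIP and LPP.
\end{lemma}
\begin{proof}
For normality it remains to check necessitation. In every stage, $W_J\setminus\{w_0\}$ is a
generated subframe of $\F_J$ by (S3), and it validates $\Delta$ by (S4). So if $\varphi\in\Delta$,
then $\Box\varphi$ holds in every stage, and $\Box\varphi\in\Lambda_\sigma$.

Let $\varphi\to\psi\in\Lambda_\sigma$. The task $(\varphi,\psi)$ is carried out at every
sufficiently late occurrence. Hence there is $\iota_1$ in the common variables such that
$\varphi\to\iota_1$ and $\iota_1\to\psi$ are in $\Gamma_\sigma$. As $\rho$ is closed, $\Delta$ has
LIP, so there is also a Craig interpolant $\iota_0$ in $\Delta$. The formula
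$(\rho\wedge\iota_1)\vee(\neg\rho\wedge\iota_0)$ is equivalent to $\iota_1$ in $\Gamma_\sigma$ and
to $\iota_0$ in $\Delta$. It is therefore a Craig interpolant in $\Lambda_\sigma$.

Similarly, let $\varphi(\vec p,\bar r)$ be $\vec p$-monotone in $\Lambda_\sigma$. The task
$(\varphi,\vec p)$ provides a $\vec p$-positive equivalent $\alpha_1$ in $\Gamma_\sigma$, and
Theorem~\ref{t:main} provides one, $\alpha_0$, in $\Delta$. Then
$(\rho\wedge\alpha_1)\vee(\neg\rho\wedge\alpha_0)$ is equivalent to $\varphi$ in $\Lambda_\sigma$.
It is $\vec p$-positive, since $\rho$ and $\neg\rho$ contain no literals.
\end{proof}

\begin{lemma}\label{l:neg}
$\Lambda_\sigma$ does not have PSP.
\end{lemma}
\begin{proof}
Points $(i,0)$ and $(i',1)$ of a $1$-window lie in different rows. So, by~\eqref{e:gen}
and~\eqref{e:chi}, $\chi_0(p)\to\neg\chi_1(p\vee q)$ holds in every $\St_k$. As $\neg\rho\in\Delta$,
we have $\rho\wedge\chi_0\ll\neg\chi_1$ in $\Lambda_\sigma$.

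Suppose that $\rho\wedge\chi_0\preceq\alpha(p)\preceq\neg\chi_1$ with $\alpha$ positive. Take a
stage $\St_k$ in which both implications hold. Let $\eps$ be its parameter, and let $A$ be the
monotone predicate that $\alpha$ defines on it. Put $a_t:=(0,t)$, and call $t\in[0,1]$ \emph{good}
if $A_J([a_t]_J)$ for $J=\{a_t\}$. By~\eqref{e:gen}, any other $\eps$-window $J$ containing $a_t$
gives the same answer. By~\eqref{e:chi}, $0$ is good and $1$ is not.

Now let $t$ be good and $t<t'<t+\eps$, where $t'\le1$. Then $J=\{a_t,a_{t'}\}$ is an $\eps$-window
and $[a_t]_J\subseteq[a_{t'}]_J$, so $t'$ is good. Finitely many such steps lead from $0$ to $1$,
which is a contradiction.
\end{proof}

\begin{theorem}\label{t:counter}
There are continuum many normal logics that have CIP and LPP but not LIP.
\end{theorem}
\begin{proof}
By Lemmas~\ref{l:pos} and~\ref{l:neg} and Theorem~\ref{t:main}, each $\Lambda_\sigma$ is such a
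logic. Suppose that $\sigma$ and $\sigma'$ first differ at $k$, with $\sigma(k)=1$. They produce the
same formula $\delta_k$, and we have $\delta_k\in\Gamma_\sigma$ and
$\neg\delta_k\in\Gamma_{\sigma'}$. Hence $\rho\to\delta_k$ belongs to
$\Lambda_\sigma\setminus\Lambda_{\sigma'}$.
\end{proof}

\section{Failure of positivity in linear logics of unbounded height}
Recall that $\mathrm{K4.3}$ is the logic of transitive frames that are \emph{connected}: of any two
distinct worlds, one sees the other. In the canonical frame of any of its extensions, every
point-generated subframe is transitive and connected. A normal extension of $\mathrm{K4.3}$ has
\emph{unbounded height} if it contains none of the formulas
\[
  \mathrm{bd}_0:=\bot,\qquad
  \mathrm{bd}_{n+1}:=\Dm(\Box p_{n+1}\wedge\neg\mathrm{bd}_n)\to p_{n+1}.
\]
Examples are $\mathrm{S4.3}$, $\mathrm{GL.3}$, and $\mathrm{Grz.3}$.

We use Dvorkin's formula. Put $\Dm_+\eta:=\Dm(\neg s\wedge r\wedge\eta)$ and
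$\Dm_-\eta:=\Dm(\neg s\wedge\neg r\wedge\eta)$, let $\Box_\pm:=\neg\Dm_\pm\neg$, and set
\[ \varphi(p,r,s):=(\Dm_-\Dm_+\neg p\wedge\Box_+\Box_-\Box_+p)\vee\Box_+p. \]

\begin{lemma}[{\cite[Lemma 4.5]{Dv}}]\label{l:dv}
$\varphi$ is $p$-monotone in $\mathrm{K4.3}$.
\end{lemma}

Dvorkin rules out a positive equivalent of $\varphi$ on a frame with a two-element cluster, which is
not available for $\mathrm{GL.3}$ or $\mathrm{Grz.3}$. We replace the cluster by a long chain of
similar blocks, and his bisimulation by a depth-bounded one of the kind used in~\cite{Kur20}.

Let $B_0,\dots,B_\ell$ be a partition of a frame $\F$. For $x\in B_i$ and $y\in B_j$, write
$x\equiv_k y$ if the same closed formulas of depth at most $k$ are true at $x$ in $\F|_{B_i}$ and at
$y$ in $\F|_{B_j}$. There are finitely many such formulas up to equivalence in $\mathrm K$. Hence,
if $x\equiv_{k+1}y$, then each successor of $x$ in $B_i$ is $\equiv_k$-related to a successor of $y$
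in $B_j$, and conversely.

\begin{lemma}\label{l:blocks}
Let $\Lambda\supseteq\mathrm{K4.3}$ have unbounded height, and let $d,\ell\in\omega$. There is a
frame $\F$ partitioned into non-empty sets $B_0,\dots,B_\ell$ such that
\begin{enumerate}
\item for $i<j$, each world of $B_j$ sees all of $B_i$, and no world of $B_i$ sees a world of $B_j$;
\item for $i,j\ge1$ and $x\in B_i$, there is $y\in B_j$ with $x\equiv_d y$;
\item $\Lambda$ is true in each model on $\F$ whose valuation is constant on every $B_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a large $m$, consider the submodel of the canonical model of $\Lambda$ generated by a world
$v_m$ refuting $\mathrm{bd}_m$. It contains a path $v_m,v_{m-1},\dots,v_0$ with $v_i\nvDash p_i$ and
$v_{i-1}\vDash\Box p_i$ for $1\le i\le m$. The truth set $T_i$ of $\Box p_i$ in this submodel is
closed under successors, contains $v_{i-1}$, and, if $i<m$, omits $v_{i+1}$. By connectedness, the
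sets closed under successors are linearly ordered by inclusion. Thus
$\emptyset\ne T_1\subsetneq T_3\subsetneq T_5\subsetneq\cdots$.

Colour a pair $T\subsetneq T'$ from this chain by the set of closed formulas of depth at most $d$
that are true somewhere in the subframe on $T'\setminus T$. The number of colours is bounded in
terms of $d$. If $m$ is large enough, Ramsey's theorem gives a subchain
$E_0\subsetneq\dots\subsetneq E_\ell$ in which all pairs have the same colour. Let $\F$ be the
generated subframe on $E_\ell$, and put $B_0:=E_0$ and $B_i:=E_i\setminus E_{i-1}$. Then (i) follows
from connectedness and (ii) from the choice of the subchain. Each $B_i$ is defined by a formula and
$\Lambda$ is closed under substitution, which gives (iii).
\end{proof}

\begin{theorem}\label{t:lin}
No normal extension of $\mathrm{K4.3}$ of unbounded height has LPP. In particular, LPP fails in
$\mathrm{GL.3}$ and $\mathrm{Grz.3}$.
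\end{theorem}
\begin{proof}
By Lemma~\ref{l:dv}, it suffices to show that $\varphi$ is not equivalent in such a logic to any
$p$-positive $\alpha(p,r,s)$. Fix $d\ge\max\{1,d(\alpha)\}$ and take $\F$ from Lemma~\ref{l:blocks}
with $\ell=2d+3$. Define two models $\mathcal M_1,\mathcal M_2$ on $\F$. In both, $r$ is true exactly
on the blocks with odd index at most $2d+1$, and $p$ exactly on those with odd index at most $2d-1$.
The variable $s$ is true exactly on $B_{2d+3}$ in $\mathcal M_1$, and exactly on $B_{2d+2}$ in
$\mathcal M_2$.

In $\mathcal M_1$, $\varphi$ is true on $B_{2d+3}$. Indeed, $B_{2d+2}$ and $B_{2d+1}$ witness
$\Dm_-\Dm_+\neg p$, and any path of three worlds satisfying $r,\neg r,r$ ends in a block with odd
index at most $2d-1$. In $\mathcal M_2$, $\varphi$ is false on $B_{2d+2}$. Indeed, $B_{2d+1}$ refutes
$\Box_+p$, and the visible worlds satisfying $\neg s\wedge\neg r$ lie in blocks with index at most
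$2d$, so $\Dm_-\Dm_+\neg p$ fails too.

For $k\le d$, put
\[
  Z_k:=\{(i,i)\mid i\le2d+1\}\cup\{(i,i-2)\mid 2k+3\le i\le2d+2\}\cup\{(2d+3,2d+2)\}.
\]
If $(i,j)\in Z_k$, then each of the literals $p,r,\neg r,s,\neg s$ that is true on $B_i$ in
$\mathcal M_1$ is true on $B_j$ in $\mathcal M_2$. Moreover, if $k<d$ and $(i,j)\in Z_{k+1}$, then
$j\le i$, $(i,j)\in Z_k$, and
\begin{itemize}
\item for $i'<j$, we have $(i',i')\in Z_k$;
\item for $j\le i'<i$, we have $(i',i'-2)\in Z_k$ and $1\le i'-2<j$.
\end{itemize}
Let $x\mathrel{Y_k}y$ mean that $x\equiv_k y$ and $x\in B_i$, $y\in B_j$ for some $(i,j)\in Z_k$.
Suppose that $x\mathrel{Y_{k+1}}y$. We claim that each successor of either world is matched in $Y_k$
by a successor of the other. A successor of $x$ in $B_i$, or of $y$ in $B_j$, is matched because
$x\equiv_{k+1}y$. A successor in $B_{i'}$ with $i'<j$ is matched with itself. A successor of $x$ in
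$B_{i'}$ with $j\le i'<i$ is matched in $B_{i'-2}$ by Lemma~\ref{l:blocks}(i) and~(ii). This proves
the claim. By induction on formulas, if $x\mathrel{Y_k}y$, then each $p$-positive formula in $p,r,s$
of depth at most $k$ that is true at $x$ in $\mathcal M_1$ is true at $y$ in $\mathcal M_2$.

Choose $x\in B_{2d+3}$ and $y\in B_{2d+2}$ with $x\equiv_d y$, so that $x\mathrel{Y_d}y$. If
$\varphi\sim\alpha$, then by Lemma~\ref{l:blocks}(iii) $\alpha$ is true at $x$ in $\mathcal M_1$ and
false at $y$ in $\mathcal M_2$, which is a contradiction.
\end{proof}

\section{Open questions}
\begin{itemize}
\item Can a logic with CIP and LPP but without LIP be finitely axiomatizable, or decidable
  (cf.~Theorem~\ref{t:counter})?
\item Do CIP and LPP imply LIP for extensions of $\mathrm{K4}$?
\item Which extensions of $\mathrm{K4.3}$ of finite height have LPP (cf.~Theorem~\ref{t:lin})?
\end{itemize}

\end{document}
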